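\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\CC{\mathcal C}
\def\M{\mathcal M}
\def\W{\mathcal W}
\def\eps{\varepsilon}
\def\dbar{\bar\partial}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{An elementary proof of the ultradifferentiable reflection principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A short proof is given of F\"urd\"os' theorem that a finitely nondegenerate CR mapping between generic submanifolds of a regular Denjoy-Carleman class belongs to that class if it extends holomorphically to a wedge. Each derivative of the mapping is estimated by replacing the data with Taylor polynomials and shifting a contour. No wavefront sets, no extension theorem and no almost analytic implicit function theorem are needed.
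\end{abstract}
\maketitle

\section{Introduction}

This note is concerned with the regularity of CR mappings that extend holomorphically to a wedge. For strictly pseudoconvex hypersurfaces the subject goes back to Lewy \cite{Lewy} and Pinchuk \cite{Pinchuk} in the real-analytic category, and to Fefferman \cite{Fefferman} and Nirenberg-Webster-Yang \cite{NWY} in the smooth one. For generic submanifolds of arbitrary dimensions, Lamel showed that finite nondegeneracy of the mapping suffices in both categories \cite{Lamel1,Lamel2}. Berhanu-Xiao \cite{BX} extended the smooth result to abstract source manifolds. The Denjoy-Carleman classes, which lie between the two categories, were treated by F\"urd\"os \cite[Theorem 1.1]{F}:

\begin{Thm}\label{main}
Let $\M$ be a regular weight sequence, and let $M\subseteq\C^N$ and $M'\subseteq\C^{N'}$ be generic submanifolds of class $\{\M\}$. Assume that the CR mapping $H:M\to M'$ is of class $\CC^{k_0}$ and $k_0$-nondegenerate at $p_0\in M$. If $H$ has a holomorphic extension to a wedge with edge $M$ at $p_0$ that is continuous up to the edge, then $H$ is of class $\{\M\}$ near $p_0$.
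\end{Thm}

Following Lamel, one differentiates the equations of $M'$ along the CR vector fields of $M$ and obtains an identity that determines $H$ from the jet of $\bar H$. For real-analytic data the holomorphic implicit function theorem then reflects $H$ across the edge. The proof in \cite{F}, the only one known to us for the classes $\{\M\}$, builds an ultradifferentiable counterpart of this step. It combines Dyn'kin's extension theorem \cite{Dynkin}, an $\M$-almost analytic implicit function theorem and an argument of Lamel-Mir \cite{LM}. It concludes with the microlocal theory of \cite{F2}, namely the description of the ultradifferentiable wavefront set by boundary values and the elliptic regularity theorem.

Our proof uses none of these results. To estimate a derivative of order $k$ at one point, it is enough to know the data up to order about $k$ on a ball of radius about $m_{k+1}^{-1/(k+1)}$. So we replace the identity by its Taylor polynomial, which is holomorphic, and solve it by the contraction principle. The resulting error vanishes to order $k+1$ at the point, exactly what is needed to cancel the pole in Cauchy's formula for the $k$-th derivative. This gives a single inequality, \eqref{key}. Applied once it shows that $H$ is smooth, and applied again it gives the theorem.

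Two ingredients are shared with the earlier proofs. One is Lamel's identity, whose method goes back to \cite{Lewy,Pinchuk,BJT}. The other is the textbook fact that a holomorphic function in a wedge is as differentiable up to the edge as its boundary value. We include proofs of both. The remaining ideas also have classical sources. Finite Taylor sums serve as almost analytic extensions in \cite[\S 3.1]{Hormander}, and matching their order to the scale is the idea behind Dyn'kin's theorem. Reflection of almost holomorphic functions at the edge of a wedge appears in \cite{NWY,PK}. Proving regularity by polynomial approximation at each point is familiar from Campanato \cite{Campanato}.

The note is organized as follows. Section \ref{sec:DC} contains the Taylor estimates and a criterion for bounding derivatives. In section \ref{sec:discs} we construct almost analytic discs in a wedge. Theorem \ref{main} is proven in section \ref{sec:CR}, where the definition of finite nondegeneracy can also be found.

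\section{Denjoy-Carleman classes and Taylor polynomials}\label{sec:DC}

In this section we fix the notation and prove two elementary estimates.

\begin{Def}
A sequence $\M=(m_k)_{k\ge0}$ of positive numbers is a \emph{regular weight sequence} if
\begin{align*}
&\text{(M1)}\quad m_0=m_1=1, &&\text{(M2)}\quad \sup\nolimits_{k\ge1}(m_{k+1}/m_k)^{1/k}<\infty,\\
&\text{(M3)}\quad m_k^2\le m_{k-1}m_{k+1}, &&\text{(M4)}\quad m_k^{1/k}\to\infty.
\end{align*}
A smooth function $g$ is \emph{of class $\{\M\}$} if on each compact set there are $C,h>0$ with $|\partial^\alpha g|\le Ch^{|\alpha|}m_{|\alpha|}|\alpha|!$ for all $\alpha$.
\end{Def}

By (M1) and (M3), the sequence $m_k^{1/k}\ge1$ is nondecreasing and $m_jm_k\le m_{j+k}$. Hence the functions of class $\{\M\}$ form an algebra. By (M2) it is closed under differentiation. A submanifold of class $\{\M\}$ has local parametrizations and local defining functions of this class. A mapping on it is of class $\{\M\}$ if its composition with such a parametrization is.

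Throughout, $\eps\in(0,1)$ is a small parameter and
\[
r_k=\eps\, m_{k+1}^{-1/(k+1)}\le\eps\qquad(k\ge1).
\]
We write $B=\{x\in\R^q:|x|<\eps\}$, and $V$ is the convex hull of the standard basis of $\R^q$. The letters $C,c$ denote positive constants that may change from line to line. Unless stated otherwise, they do not depend on $\eps$, $k$, or the points $a\in B$ and directions $v\in V$ considered below. The required smallness of $\eps$ never depends on $k,a,v$. Finally, $\zeta=s+it$, $\dbar=\partial/\partial\bar\zeta$ and $D_r^\pm=\{|\zeta|<r,\ \pm t>0\}$.

\begin{Lem}\label{taylor}
Let $g$ be of class $\{\M\}$ near a closed ball $K\subseteq\R^p$, and let $g_k$ be its Taylor polynomial of degree $k\geq1$ at $y_0\in K$. If $\eps$ is small, then uniformly in $y_0$:
\begin{enumerate}
\item $\sum_{|\alpha|=j}|\partial^\alpha g(y_0)|/\alpha!\le C(2r_k)^{-j}$ for $0\le j\le k+1$;
\item $|g(y)-g_k(y)|\le C(|y-y_0|/r_k)^{k+1}$ for $y\in K$;
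\item $g_k$ and its derivatives of order at most two are bounded by $C$ on the polydisc in $\C^p$ with centre $y_0$ and radius $r_k$.
\end{enumerate}
\end{Lem}
\begin{proof}
The sum in (1) is at most $C(ph)^jm_j$, and $m_j\le m_{k+1}^{j/(k+1)}=(\eps/r_k)^j$. So (1) holds if $2ph\eps\le1$, and (2) follows by Taylor's formula. For (3), apply (1) to $g$ and to its first and second derivatives, and sum a geometric series.
\end{proof}

The next lemma takes the place of the microlocal arguments in \cite{F}.

\begin{Lem}\label{criterion}
Let $u$ be a continuous, possibly vector-valued function on $2B$, and let $k\ge1$, $0<r\le\eps$ and $A>0$. Suppose that for all $a\in B$ and $v\in V$ there are functions $f_\pm\in\CC(\overline{D_r^\pm})\cap\CC^1(D_r^\pm)$ with
\[
|f_\pm|\le A,\qquad |\dbar f_\pm(\zeta)|\le A\frac{|\zeta|^k}{r^{k+1}},\qquad
|u(a+sv)-f_\pm(s)|\le A\frac{|s|^{k+1}}{r^{k+1}}\quad(|s|\le r).
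\]
Then the distributional derivatives of $u$ of order $|\alpha|=k$ are bounded on $B$, and $|\partial^\alpha u|\le4A(2e)^kk!\,r^{-k}$.
\end{Lem}
\begin{proof}
For $\tau>0$ put
\[
I_\pm=\int_{-r}^r\frac{u(a+sv)}{(s\pm i\tau)^{k+1}}\,ds.
\]
On $\overline{D_r^\pm}$ we have $|\zeta\pm i\tau|\ge|\zeta|$. Thus replacing $u(a+sv)$ by $f_\pm(s)$ changes $I_\pm$ by at most $2Ar^{-k}$. Green's formula on $D_r^\pm$ turns the new integral into an integral over the semicircle, bounded by $\pi Ar^{-k}$, and an area integral, bounded by $2Ar^{-k-1}\iint_{D_r^\pm}|\zeta|^{-1}\,ds\,dt=2\pi Ar^{-k}$. Hence $|I_\pm|\le4\pi Ar^{-k}$.

The Poisson kernel is $P_\tau(s)=\frac1{2\pi i}\bigl(\frac1{s-i\tau}-\frac1{s+i\tau}\bigr)$, so
\[
\biggl|\int_{-r}^ru(a+sv)P_\tau^{(k)}(s)\,ds\biggr|=\frac{k!}{2\pi}|I_--I_+|\le4Ak!\,r^{-k}.
\]
For $\psi\in\CC_c^\infty(B)$ the function $\theta(s)=\int u(a+sv)\psi(a)\,da$ is smooth on $[-r,r]$. Integration by parts shows that $(-1)^k\int_{-r}^r\theta P_\tau^{(k)}ds$ tends to $\theta^{(k)}(0)=\langle\partial_v^ku,\psi\rangle$ as $\tau\to0$. Therefore $|\partial_v^ku|\le4Ak!\,r^{-k}$ on $B$ for every $v\in V$.

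Finally, take standard basis vectors $v_1,\dots,v_k$ in the polarization identity
\[
\partial_{v_1}\cdots\partial_{v_k}=\frac1{k!}\sum_{\emptyset\ne S\subseteq\{1,\dots,k\}}(-1)^{k-|S|}\Bigl(\sum_{j\in S}\partial_{v_j}\Bigr)^k.
\]
Since $\sum_{j\in S}v_j\in|S|\,V$, this costs at most a factor $2^kk^k/k!\le(2e)^k$.
\end{proof}

\section{Almost analytic discs in a wedge}\label{sec:discs}

In this section $M\subseteq\C^N$ is a generic submanifold of class $\{\M\}$, of dimension $q$ and codimension $d$. We assume $d\ge1$, since otherwise CR mappings are holomorphic. Let $\Psi$ be a parametrization of $M$ of class $\{\M\}$ with $\Psi(0)=p_0$. Genericity means that the complex $N\times q$ matrix $\Psi'$ has rank $N$.

A \emph{wedge} with edge $M$ at $p_0$ is a set $\W=\{Z\in U:\rho(Z)\in\Gamma\}$. Here $U$ is a neighbourhood of $p_0$, $\rho$ is a smooth defining function of $M$, and $\Gamma\subseteq\R^d$ is a nonempty open convex cone. To \emph{shrink} $\W$ is to shrink $U$ and $\Gamma$.

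By genericity the linear map
\[
\ell:\R^q\to\R^d,\qquad \ell(v)=d\rho(p_0)\bigl(i\Psi'(0)v\bigr),
\]
is onto. So $\ell^{-1}(\Gamma)$ is a nonempty open convex cone and contains a basis of $\R^q$. After a linear change of the parameters we may assume that $\ell(V)\subseteq\Gamma$. We repeat this normalization whenever $\W$ is shrunk.

For $k\ge1$, $a\in B$ and $v\in V$ we define the disc
\begin{equation}\label{disc}
\gamma(s+it)=\sum_{j=0}^{k+1}\frac{(it)^j}{j!}\,\partial_v^j\Psi(a+sv),\qquad s+it\in\overline{D^+_{r_k}}.
\end{equation}
Note that $\gamma(s)=\Psi(a+sv)$ for real $s$.

\begin{Lem}\label{discs}
If $\eps$ is small, then $|d\gamma|\le C$, and for $t>0$ the ball of radius $ct$ about $\gamma(s+it)$ lies in $\W$. Moreover, if $G$ is holomorphic and bounded on $\W$, then
\begin{equation}\label{dbar}
|\dbar(G\circ\gamma)|\le C\,\frac{t^k}{r_k^{k+1}}\,\sup|G|.
\end{equation}
\end{Lem}
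\begin{proof}
The sum for $\dbar\gamma$ telescopes:
\begin{equation}\label{telescope}
\dbar\gamma=\frac{(it)^{k+1}}{2\,(k+1)!}\,\partial_v^{k+2}\Psi(a+sv).
\end{equation}
Lemma \ref{taylor}(1), applied to the first and second derivatives of $\Psi$, gives
\[
|\dbar\gamma|\le C(t/r_k)^{k+1},\qquad|\partial_s\gamma|\le C,\qquad
|\gamma-\Psi(a+sv)-it\,\partial_v\Psi(a+sv)|\le Ct^2.
\]
In particular $|d\gamma|\le C$. If $|Z-\gamma(s+it)|\le ct$, then $Z=\Psi(a+sv)+t\bigl(i\Psi'(0)v+O(\eps+c)\bigr)$, so $\rho(Z)=t\bigl(\ell(v)+O(\eps+c)\bigr)$. As $\ell(V)$ is a compact subset of $\Gamma$, we get $Z\in\W$ for small $\eps$ and $c$. Cauchy's estimate now gives $|G'(\gamma)|\le Ct^{-1}\sup|G|$, and \eqref{dbar} follows from $\dbar(G\circ\gamma)=G'(\gamma)\,\dbar\gamma$.
\end{proof}

The following linear fact is standard, see \cite[Theorem 7.5.1]{BER} and \cite{Rosay}, and it is used in \cite{Lamel1} for the same purpose as here. A reader who knows it can skip the proof.

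\begin{Prop}\label{edge}
Let $G$ be holomorphic on $\W$ and continuous up to $M$, and let $G\circ\Psi$ be of class $\CC^j$. After shrinking $\W$, the derivatives $\partial^\beta G$ with $|\beta|\le j$ are bounded and continuous up to $M$. For $|\beta|<j$ their boundary values obey the chain rule $(\partial^\beta G\circ\Psi)'=\bigl((\partial^\beta G)'\circ\Psi\bigr)\Psi'$.
\end{Prop}
\begin{proof}
Since $\Psi'$ has rank $N$, the chain rule for $\beta=0$ shows that $G'\circ\Psi$ is of class $\CC^{j-1}$. By induction it suffices to treat $j=1$. We may assume that $G$ is bounded. Fix a small $\eps$, on which the constants may now depend. Take $k=1$ in \eqref{disc}, and put $r=r_1$ and $g=G\circ\gamma$. Cauchy's estimates for $G'$ and $G''$, together with \eqref{telescope}, give $|\partial_ag|\le C/t$ and $|\partial_a\dbar g|\le C$.

For $0<\tau<r/2$, the Cauchy-Pompeiu formula for $(r^2-\zeta^2)g/(\zeta+i\tau)$ at $i\tau$ reads
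\[
(r^2+\tau^2)\,g(i\tau)=\frac\tau\pi\int_{\partial D_r^+}\frac{(r^2-\zeta^2)\,g}{\zeta^2+\tau^2}\,d\zeta
-\frac{2i\tau}\pi\iint_{D_r^+}\frac{(r^2-\zeta^2)\,\dbar g}{\zeta^2+\tau^2}\,ds\,dt.
\]
Differentiate with respect to $a$. On the semicircle $|r^2-\zeta^2|=2rt$, so this part contributes $O(\tau)$. The area integral contributes $O(\tau|\log\tau|)$. The diameter contributes the Poisson integral of $(r^2-s^2)(G\circ\Psi)'(a+sv)$. Hence, uniformly in $a$ and $v$,
\[
G'(\gamma(i\tau))\,\partial_a\gamma(i\tau)\longrightarrow(G\circ\Psi)'(a)\qquad(\tau\to0).
\]
Also $\partial_a\gamma(i\tau)\to\Psi'(a)$, which has rank $N$. So $G'(\gamma(i\tau))$ converges uniformly to a continuous function of $a$ that obeys the chain rule.

It remains to see that the points $\gamma(i\tau)$ fill a wedge. We have $\gamma(i\tau)=\Theta(a,\tau v)$, where $\Theta(a,y)=\Psi(a)+i\partial_y\Psi(a)-\frac12\partial_y^2\Psi(a)$. Choose $v_0\in\R^q$ with positive entries and $\ell(v_0)\neq0$, and a subspace $Y\ni v_0$ on which $\ell$ is bijective. Then $\Theta:\R^q\times Y\to\C^N$ is a local diffeomorphism at $0$, and $\rho(\Theta(a,y))=\ell(y)+o(|y|)$ as $(a,y)\to0$. So if $Z$ is near $p_0$ and $\rho(Z)$ lies in a thin cone about $\ell(v_0)$, then $Z=\Theta(a,\tau v)$ with $a\in B$ and $v\in V$, and $(a,\tau)\to(a_0,0)$ as $Z\to\Psi(a_0)$.
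\end{proof}

\section{Ultradifferentiable regularity of CR mappings}\label{sec:CR}

In this section we prove Theorem \ref{main}. We keep the notation of section \ref{sec:discs} and put $u=H\circ\Psi$ and $p_0'=H(p_0)$. Let $\rho'=(\rho'_1,\dots,\rho'_{d'})$ be a defining function of $M'$ of class $\{\M\}$ near $p_0'$. In the parameters $x\in\R^q$, the CR vector fields of $M$ are the complex vector fields $L$ with $L\Psi=0$. Cramer's rule provides a local basis $L_1,\dots,L_n$ whose coefficients are, up to sign, minors of $\Psi'$ or zero. They are therefore of class $\{\M\}$.

\begin{Def}[\cite{Lamel1}]
Let $E_k\subseteq\C^{N'}$ be the span of the vectors $L^\alpha\bigl((\partial_{Z'}\rho'_l)\circ u\bigr)(0)$ with $|\alpha|\le k$ and $1\le l\le d'$. The mapping $H$ is \emph{$k_0$-nondegenerate} at $p_0$ if $k_0$ is the least integer with $E_{k_0}=\C^{N'}$.
\end{Def}

By the Leibniz rule and the involutivity of the CR bundle, $E_k$ does not depend on the choice of $\rho'$ or of the basis, see \cite{Lamel1}.

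From now on $H$ satisfies the hypotheses of Theorem \ref{main}, and $H$ also denotes the extension to $\W$. By Proposition \ref{edge} we may assume that the jet
\[
F=(\partial^\beta H)_{|\beta|\le k_0}
\]
is bounded on $\W$ and continuous up to $M$. We let $W=(W_\beta)_{|\beta|\le k_0}$ be a variable standing for $\bar F$, so that $W_0$ stands for $\bar H$. First we write Lamel's identity as a fixed point equation.

\begin{Lem}\label{identity}
There is a $\C^{N'}$-valued polynomial $T(x,Z',W)$ in $W$, whose coefficients are functions of $(x,Z')$ of class $\{\M\}$ near $(0,p_0')$, such that for $x$ near $0$
\begin{equation}\label{fixed}
u(x)=T\bigl(x,u(x),\overline{F(\Psi(x))}\bigr),\qquad\text{and}\qquad
\partial_{Z'}T\bigl(0,p_0',\overline{F(p_0)}\bigr)=0.
\end{equation}
\end{Lem}
\begin{proof}
We have $L_ju=0$, and $L_j\,\overline{\partial^\beta H\circ\Psi}=\sum_\mu\overline{\partial^{\beta+e_\mu}H\circ\Psi}\;L_j\bar\Psi_\mu$ for $|\beta|<k_0$. By induction on $|\alpha|\le k_0$, every smooth function $g$ near $p_0'$ satisfies
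\[
L^\alpha(g\circ u)=\sum_{|\nu|\le|\alpha|}P_{\alpha\nu}\bigl(x,\overline{F\circ\Psi}\bigr)\,(\partial_{\bar Z'}^\nu g)\circ u.
\]
Here the $P_{\alpha\nu}(x,W)$ are polynomials in the $W_\beta$ with $|\beta|\le|\alpha|$. They have coefficients of class $\{\M\}$ and do not depend on $g$. Put
\[
\Phi_{\alpha l}(x,Z',W)=\sum_\nu P_{\alpha\nu}(x,W)\,\partial^\nu_{\bar Z'}\rho'_l(Z').
\]
Taking $g=\rho'_l$ and then $g=\partial_{Z'}\rho'_l$, we find at the points $(x,u,\overline{F\circ\Psi})$ that
\[
\Phi_{\alpha l}=0,\qquad\partial_{Z'}\Phi_{\alpha l}=L^\alpha\bigl((\partial_{Z'}\rho_l')\circ u\bigr).
\]
By nondegeneracy, $N'$ of these functions form a mapping $\Phi$ for which $J=\partial_{Z'}\Phi(0,p_0',\overline{F(p_0)})$ is invertible. Set $T=Z'-J^{-1}\Phi$.
\end{proof}

Let $\gamma$ be the disc \eqref{disc} belonging to $k,a,v$. The function $H\circ\gamma$ extends $s\mapsto u(a+sv)$ to the upper half disc. The arguments $x$ and $W$ in \eqref{fixed} extend to the lower half disc by
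\[
\eta(\zeta)=\Bigl(a+\zeta v,\ \overline{F(\gamma(\bar\zeta))}\Bigr),\qquad\zeta\in\overline{D^-_{r_k}},
\]
and \eqref{dbar} gives $|\dbar\eta|\le C|\zeta|^kr_k^{-k-1}$. The next lemma, which is the main step, transfers this to $u$.

\begin{Lem}\label{reflect}
There is $\delta>0$ such that the following holds for small $\eps$ and all $k,a,v$. If $0<r\le r_k$ and
\begin{equation}\label{small}
|\eta(\zeta)-\eta(0)|<\delta r_k\qquad\text{on }\overline{D_r^-},
\end{equation}
then there is $f_-\in\CC(\overline{D_r^-})\cap\CC^1(D_r^-)$ with $|f_-|\le C$, $|\dbar f_-|\le C|\zeta|^kr_k^{-k-1}$ and
\begin{equation}\label{jump}
|u(a+sv)-f_-(s)|\le C\biggl(\frac{|s|+|u(a+sv)-u(a)|}{r_k}\biggr)^{k+1}\qquad(|s|\le r).
\end{equation}
\end{Lem}
\begin{proof}
Put $Z_0=u(a)$ and $\eta_0=\eta(0)$. Replace each coefficient of $T$ by its Taylor polynomial of degree $k$ at $(a,Z_0)$, written in the variables $x,Z',\bar Z'$, and substitute $W_0$ for $\bar Z'$. The result is a holomorphic polynomial $T_k(Z',\xi)$ in $Z'$ and $\xi=(x,W)$.

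By \eqref{fixed} we have $T_k(Z_0,\eta_0)=Z_0$. The matrix $\partial_{Z'}T_k(Z_0,\eta_0)=\partial_{Z'}T(a,Z_0,\overline{F(\Psi(a))})$ has norm at most $\frac14$ for small $\eps$, again by \eqref{fixed}. Lemma \ref{taylor}(3) bounds the first and second derivatives of $T_k$ by $C$ on the set where $|Z'-Z_0|\le r_k$ and $|\xi-\eta_0|\le r_k$. Since $r_k\le\eps$, on this set we have for small $\eps$
\[
\|\partial_{Z'}T_k\|\le\tfrac12,\qquad\|\partial_\xi T_k\|\le C_1,
\]
with $C_1\ge1$ independent of $\eps,k,a,v$.

Let $\delta=1/(2C_1)$. For $|\xi-\eta_0|<\delta r_k$, the map $T_k(\,\cdot\,,\xi)$ is a contraction of the ball $|Z'-Z_0|\le r_k$ into itself. Its fixed point $\phi(\xi)$ is a uniform limit of polynomials in $\xi$, hence holomorphic, and $\|\phi'\|\le2C_1$. So $f_-=\phi\circ\eta$ satisfies the first two estimates.

Now let $s$ be real and write $u=u(a+sv)$. The $W_0$-component of $\eta(s)$ is $\bar u$, so $|u-Z_0|<r_k$ by \eqref{small}. As $f_-(s)$ is the fixed point of $T_k(\,\cdot\,,\eta(s))$, we get
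\[
|u-f_-(s)|\le|u-T_k(u,\eta(s))|+\tfrac12|u-f_-(s)|.
\]
By \eqref{fixed}, the difference $u-T_k(u,\eta(s))$ is a linear combination, with bounded coefficients, of the Taylor remainders of the coefficients of $T$ at $(a+sv,u)$. Lemma \ref{taylor}(2) gives \eqref{jump}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $u$ is Lipschitz near $0$. This is clear if $H$ is $\CC^1$, in particular if $k_0\ge1$. The remaining case is Lemma \ref{zero} below. Hence there is $\lambda\ge1$ with $|s|+|u(a+sv)-u(a)|\le\lambda|s|$ for $|s|\le\eps$.

Fix a small $\eps$. Call $r\in(0,r_k/\lambda]$ \emph{admissible for $k$} if \eqref{small} holds for all $a\in B$ and $v\in V$. For such $r$, let $f_+=H\circ\gamma$ and take $f_-$ from Lemma \ref{reflect}. By \eqref{dbar} and Lemma \ref{reflect}, they satisfy the hypotheses of Lemma \ref{criterion} with $A=C$. Therefore
\begin{equation}\label{key}
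\sup_B|\partial^\alpha u|\le C(2e)^kk!\,r^{-k}\qquad\text{if $|\alpha|=k$ and $r$ is admissible for $k$.}
\end{equation}

Since $|\gamma(\zeta)-\Psi(a)|\le C|\zeta|$ and $F$ is continuous up to $M$, we have $\eta(\zeta)\to\eta(0)$ as $\zeta\to0$, uniformly in $a$ and $v$. So every $k$ has an admissible radius. By \eqref{key}, all distributional derivatives of $u$ are bounded on $B$. Thus $u$ is smooth on $B$.

Now Proposition \ref{edge} applies with $j=k_0+1$. We shrink $\W$ so that $F'$ is bounded, and repeat the argument for this wedge with a new $\eps$. This time $|d\gamma|\le C$ implies $|\eta(\zeta)-\eta(0)|\le C|\zeta|$. Hence $r=cr_k$ is admissible for every $k$, with $c$ independent of $k$, and \eqref{key} becomes
\[
\sup_B|\partial^\alpha u|\le C\Bigl(\frac{2e}{c\eps}\Bigr)^kk!\,m_{k+1}^{k/(k+1)}\le C\Bigl(\frac{2e}{c\eps}\Bigr)^kk!\,m_{k+1},\qquad|\alpha|=k.
\]
By (M2), $u$ is of class $\{\M\}$ on $B$.
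\end{proof}

In \cite{F} CR mappings are $\CC^1$ by definition, and under that convention the proof is complete. For $k_0=0$ the statement also makes sense for a mapping that is merely continuous, and we cover this reading too. Lemmas \ref{identity} and \ref{reflect} hold for such a mapping with the same proofs, so only the following is missing.

\begin{Lem}\label{zero}
If $k_0=0$ and $H$ is continuous, then $u$ is Lipschitz near $0$.
\end{Lem}
\begin{proof}
Here $M'$ is maximally real, so we may assume that $T_{p_0'}M'=\R^{N'}$. Every chord $w$ of $M'$ near $p_0'$ then satisfies $\real(w\cdot w)\ge\frac12|w|^2$, where $w\cdot w=\sum w_\mu^2$.

Fix a small $\eps$, on which the constants may depend. Take $k=2$ in \eqref{disc}, and put $r=r_2$ and $g_a=H\circ\gamma$. Cauchy's estimates and \eqref{telescope} give $|\partial_ag_a|\le C/t$ and $|\partial_a\dbar g_a|\le Ct$. For small $h\in\R$ let $w=g_{a+hv}-g_a$. The function $(r^2-\zeta^2)^2\,w\cdot w$ is $O(h^2)$ on the semicircle, and its $\dbar$-derivative is $O(h^2)$ on $D_r^+$. Taking real parts in Green's formula, we obtain
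\[
\int_{-r}^r(r^2-s^2)^2\,|u(a+(s+h)v)-u(a+sv)|^2\,ds\le Ch^2.
\]
So the derivative of $s\mapsto u(a+sv)$ is bounded in $L^2(-r/2,r/2)$, uniformly in $a$ and $v$. It follows that $|u(a+sv)-u(a)|\le C|s|^{1/2}$ for $|s|\le r/2$.

Now take $f_+=H\circ\gamma$ and $f_-$ from Lemma \ref{reflect}, both for $k=3$. On sufficiently small half discs we have $\dbar f_\pm=O(|\zeta|^3)$, and the right side of \eqref{jump} is $O(s^2)$, uniformly in $a$ and $v$. Lemma \ref{criterion} with $k=1$ shows that $\nabla u$ is bounded on $B$.
\end{proof}

\begin{Rem}
The same argument proves both theorems of Lamel. Condition (M4) was never used, so we may take $m_k\equiv1$ and obtain the real-analyticity of $H$ as in \cite{Lamel1}. If $M$ and $M'$ are only smooth, choose $r_k\le\eps$ so small that Lemma \ref{taylor}(1) holds for the finitely many functions involved. The first application of \eqref{key} then gives the smoothness of $H$ as in \cite{Lamel2}.
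\end{Rem}

\end{document}
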